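# A short proof of the Grech–Seiringer theorem on the excitation spectrum of trapped bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grech and Seiringer proved that Bogoliubov theory gives the excitation spectrum of a trapped mean-field Bose gas below energy $\xi$, with error $O(\xi^{3/2}N^{-1/2})$. We give a short, self-contained proof of the full theorem, with a constant that is an explicit power of the data. The idea is to compare inverse square roots of eigenvalues. The proof needs no higher-moment estimate for many-body states, no localization in Fock space, and no Bogoliubov transformation on Fock space.

## 1. Statement and context

### Setting

For $N\ge2$, consider
$$
H_N=\sum_{p=1}^N\bigl(-\Delta_p+V_{\rm ext}(x_p)\bigr)+\frac1{N-1}\sum_{p<q}v(x_p-x_q)
$$
on $\mathcal H_N=L^2_{\rm sym}(\mathbb R^{dN})$. The trap $V_{\rm ext}$ is locally bounded and tends to $+\infty$ at infinity. The interaction $v$ is real, even and bounded, with nonnegative Fourier transform. We take its continuous representative.

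We use the standard objects of Hartree theory, as in [GS]. Let $h=-\Delta+V_{\rm ext}$, and let $\varphi_0>0$ be the normalized Hartree minimizer. It is the ground state of $h+v*\varphi_0^2$, with eigenvalue $\varepsilon_0$. The operator
$$
D=h+v*\varphi_0^2-\varepsilon_0
$$
has a real orthonormal eigenbasis $\varphi_0,\varphi_1,\dots$, with eigenvalues $0=\omega_0<\omega_1\le\omega_2\le\dots\to\infty$.

Let $V$ be the operator with kernel $\varphi_0(x)v(x-y)\varphi_0(y)$, and set
$$
E=\bigl(D^{1/2}(D+2V)D^{1/2}\bigr)^{1/2}.
$$
The operator under the root is defined by its quadratic form on $\operatorname{dom}D$. Denote the eigenvalues of $E$ by $0=e_0<e_1\le\cdots$.

All lists of eigenvalues are nondecreasing, start at index $0$, and count multiplicity. Let $E_j(N)$ be the eigenvalues of $H_N$, and let $\xi_j=E_j(N)-E_0(N)$. Let $\nu_j$ be the list of the sums
$$
\sum_{i\ge1}n_ie_i,\qquad n_i\in\mathbb N_0,\quad \sum_{i\ge1}n_i\le N .
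$$
Finally, put
$$
\gamma=\omega_1,\qquad \kappa=\gamma+8v(0),\qquad \theta=\kappa/\gamma .
$$
Throughout, $C$ denotes an **absolute** constant, which may change from line to line.

**Theorem.** *The operator $D+V-E$ is trace class. Set*
$$
\mathcal E_N=N\langle\varphi_0,h\varphi_0\rangle+\frac{N+1}2\iint\varphi_0(x)^2v(x-y)\varphi_0(y)^2\,dx\,dy-\frac12\operatorname{tr}(D+V-E).
$$
*Then, for all $N\ge2$ and all $j\ge0$,*
$$
\bigl|E_j(N)-\mathcal E_N-\nu_j\bigr|\le \frac{C\theta^2}{\sqrt{\gamma N}}\,\bigl(\kappa+\min\{\xi_j,\nu_j\}\bigr)^{3/2}. \tag{1}
$$

This contains Theorem 1 of [GS]. The case $j=0$ is their formula $E_0(N)=\mathcal E_N+O(N^{-1/2})$. Subtracting it shows that $|\xi_j-\nu_j|$ also obeys the bound (1).

To remove $\kappa$ from that bound, note that $\xi_0=\nu_0=0$ and $\nu_1\ge\gamma$. The case $j=1$ forces $\xi_1\ge\gamma/2$ once $N\ge C\theta^7$. For such $N$ we have $\kappa\le2\theta\min\{\xi_j,\nu_j\}$ for every $j\ge1$. Hence
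$$
|\xi_j-\nu_j|\le C\theta^{7/2}\gamma^{-1/2}\,\xi^{3/2}N^{-1/2}
\qquad\text{whenever }\xi_j\le\xi\text{ or }\nu_j\le\xi ,
$$
with no restriction on $\xi$.

### Previous proofs

Seiringer [S] proved the result on the torus, and Grech and Seiringer [GS] proved it in a trap. The proof in [GS] bounds a second moment of the number of excited particles in low-energy many-body states. It then constructs an approximate, number-conserving Bogoliubov unitary and controls it by Grönwall arguments and Schatten-norm estimates.

Later work gave several other routes.

- Lewin, Nam, Serfaty and Solovej [LNSS] introduced the excitation map and combined it with localization in the number of excitations. They treat much more general models. Their rate is $N^{-1/3}$, with a constant depending on the eigenvalue. Nam and Seiringer [NS] extended this approach, again using localization.
- Dereziński and Napiórkowski [DN] simplified the algebra on the torus by enlarging the Hilbert space. They obtain the rate $\xi^{3/2}N^{-1/2}$, and still use the many-body second-moment bound.
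- The shortest route to the rate $N^{-1/2}$ that I know combines three steps: the excitation map, commutator bounds on higher moments of many-body states, and diagonalization of a quadratic Hamiltonian on Fock space. The first two are sketched for the torus in [Ce, §2.1], following Boccato, Brennecke, Cenatiempo and Schlein. For the third, see [NNS].
- Boßmann, Petrat and Seiringer [BPS] obtained an expansion to all orders in $1/N$ at each fixed level. Their constants depend on the level, its degeneracy and the adjacent spectral gap.

### What is new

The contribution is the proof. Let $M$ be one plus the number of excited particles. The error in Bogoliubov's approximation has size $N^{-1/2}M^{3/2}$, whereas the elementary energy bound controls only $M$. This mismatch is why the proofs above need higher moments or localization.

We split the weight unevenly, as $M^{1/2}\cdot M$. The factor $M^{1/2}$ goes to the many-body Hamiltonian, where the elementary bound suffices. The factor $M$ goes to a harmonic oscillator. A short lemma then gives upper and lower bounds for all eigenvalues at once, with no parameter to optimize.

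Two further choices remove most of the remaining work.

1. We keep the interaction as a sum of squares and approximate the operator being squared. No cubic or quartic term is ever expanded.
2. We work with finitely many modes, with constants independent of their number. Diagonalization is then a linear change of variables in $\mathbb R^m$. The single inequality (5) proves the trace-class claim and controls the trace as $m\to\infty$.

As by-products, the constant in (1) depends on $v$ only through $v(0)$ and the gap, and the hypothesis $v\ge0$ of [GS] is not needed. We do not treat singular interactions or the eigenvector corollary of [GS].

Several ingredients are known. The lower bound by completing a square is Onsager's argument [O], also used in [S, GS]. Formula (7) is the Holstein–Primakoff representation [HP], that is, the excitation map of [LNSS]. Adding unphysical states is in the spirit of [DN]. The lemma in §2 is an elementary bound of the kind studied in relative perturbation theory; compare [GV].

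Besides the min–max principle and the spectrum of the harmonic oscillator, we use three textbook facts.

- **Bochner's theorem.** We have $v(x)=\int\cos(k\cdot x)\,d\sigma(k)$ for a positive measure $\sigma$ of mass $v(0)$.
- **Monotonicity of the square root.** If $0\le S\le S'$ as quadratic forms, then $S^{1/2}\le S'^{1/2}$.
- **Rayleigh–Ritz convergence.** Let $S$ be bounded below, with compact resolvent. Compress it to increasing finite-dimensional subspaces whose union is a form core. Then the $j$-th eigenvalue of the compression converges to the $j$-th eigenvalue $\lambda_j(S)$ of $S$.

For a one-body operator $S$, we write $S_{ik}=\langle\varphi_i,S\varphi_k\rangle$ and $d\Gamma(S)=\sum_{p=1}^NS_p$. In particular, $\nu_j=\lambda_j(d\Gamma(E))$.

## 2. A comparison lemma

**Lemma.** *Let $A,B$ be positive self-adjoint operators with compact inverses. Let $\mathcal D\subset\operatorname{dom}A$ be a core for $B$, and suppose that*
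$$
\|A^{-1/2}(A-B)\phi\|\le\epsilon\|B\phi\|\qquad(\phi\in\mathcal D).
$$
*Then $|\lambda_j(A)^{-1/2}-\lambda_j(B)^{-1/2}|\le\epsilon$ for every $j$.*

*Proof.* For $f=B\phi\neq0$ with $\phi\in\mathcal D$,
$$
\|B^{-1/2}f\|^2-\|A^{-1/2}f\|^2=\bigl\langle A^{-1/2}f,\;A^{-1/2}(A-B)\phi\bigr\rangle .
$$
The right side has modulus at most $\epsilon\|A^{-1/2}f\|\,\|f\|$. Dividing by $\|A^{-1/2}f\|+\|B^{-1/2}f\|$ gives
$$
\bigl|\,\|B^{-1/2}f\|-\|A^{-1/2}f\|\,\bigr|\le\epsilon\|f\| .
$$
By density this holds for all $f$. Now apply
$$
\lambda_j(S)^{-1/2}=\max_{\dim L=j+1}\ \min_{f\in L,\ \|f\|=1}\|S^{-1/2}f\|
$$
to $S=A$ and $S=B$. ∎

## 3. Two preparations

### Centering the interaction

Bochner's theorem and the addition formula for the cosine give
$$
v(x-y)=\int u_s(x)u_s(y)\,d\mu(s).
$$
Here each $u_s$ is a function $\cos(k\cdot x)$ or $\sin(k\cdot x)$, and $\mu\ge0$ has mass $2v(0)$. Consequently,
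$$
V=\int|u_s\varphi_0\rangle\langle u_s\varphi_0|\,d\mu\ge0,\qquad \operatorname{tr}V=v(0). \tag{2}
$$

Put $c_s=\int u_s\varphi_0^2$ and $f_s=u_s-c_s$, so that $|f_s|\le2$. Then
$$
v(x-y)=\int f_s(x)f_s(y)\,d\mu+(v*\varphi_0^2)(x)+(v*\varphi_0^2)(y)-V_{00}.
$$
Sum over pairs and use $\varepsilon_0=h_{00}+V_{00}$. With $e_{\rm H}=h_{00}+\frac12V_{00}$, we obtain
$$
H_N-Ne_{\rm H}=d\Gamma(D)+\frac1{N-1}\int\sum_{p<q}f_s(x_p)f_s(x_q)\,d\mu . \tag{3}
$$
The trial state $\varphi_0^{\otimes N}$ shows that $E_0(N)\le Ne_{\rm H}$.

### The trace-class property

Since $0\le V\le v(0)$ and $D\le D^2/\gamma$, we have $D^2\le E^2\le\theta D^2$. Therefore
$$
D\le E\le\theta D . \tag{4}
$$
In particular, $E$ has compact resolvent and $e_1\ge\gamma$. By (4) and Cauchy–Schwarz,
$$
\omega_i\le E_{ii}\le\|E\varphi_i\|=\sqrt{\omega_i^2+2\omega_iV_{ii}}\le\omega_i+V_{ii}. \tag{5}
$$
Thus $E-D$ is nonnegative and has a summable diagonal. Positivity gives $|(E-D)_{ik}|^2\le V_{ii}V_{kk}$. So $E-D$ is bounded on the span of the $\varphi_i$, which is a core for both $D$ and $E$. It therefore extends to a positive trace-class operator. By (2), $D+V-E$ is trace class.

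Let $P_m$ be the projection onto $\operatorname{span}(\varphi_0,\dots,\varphi_m)$. Define $E^{(m)}$ like $E$, with $P_mVP_m$ in place of $V$. It commutes with $P_m$. By the same argument, it satisfies (4), and it satisfies (5) for $i\le m$.

## 4. Finitely many modes

Fix $m\ge1$, and let $\mathcal H_{N,m}=P_m^{\otimes N}\mathcal H_N$. Regard $F=F_s=P_mf_sP_m$ as a real symmetric matrix of size $m+1$. It satisfies $F_{00}=0$ and $\|F\|\le2$. We suppress the index $s$ under integrals.

By (3), the compression of $H_N-Ne_{\rm H}$ to $\mathcal H_{N,m}$ is $d\Gamma(D)+W$, where
$$
W=\frac1{2(N-1)}\int\bigl(d\Gamma(F)^2-d\Gamma(F^2)\bigr)\,d\mu\ \ge\ -8v(0). \tag{6}
$$
The inequality follows by dropping the square and using $d\Gamma(F^2)\le4N$.

### Step 1. Oscillator coordinates

On $L^2(\mathbb R^m)$, define
$$
a_i=\frac{y_i+\partial_{y_i}}{\sqrt2},\qquad \mathcal N=\sum_{i=1}^ma_i^*a_i,\qquad M=\mathcal N+1,\qquad T=\sum_{i=1}^m\omega_ia_i^*a_i .
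$$
All computations take place on the Schwartz space $\mathcal S(\mathbb R^m)$. We call the eigenspace $\{\mathcal N=n\}$ *level $n$*.

Identify the state of $\mathcal H_{N,m}$ having occupation numbers $(n_0,n_1,\dots,n_m)$ with the Hermite function of index $(n_1,\dots,n_m)$. This identifies $\mathcal H_{N,m}$ with the range of $\Pi=\mathbf 1(\mathcal N\le N)$. On that range, $n_0=N-\mathcal N$ and $d\Gamma(D)=T$. We extend $W$ by zero to all of $L^2(\mathbb R^m)$.

For the rest of this step, let $F$ be any real symmetric matrix with $F_{00}=0$ and $\|F\|\le4$. Put
$$
g=(F_{10},\dots,F_{m0}),\qquad a(g)=\sum_ig_ia_i,\qquad \Phi_F=a(g)^*+a(g)=\sqrt2\,g\cdot y .
$$
Let $X_F$ be $N^{-1/2}d\Gamma(F)$, extended by zero. Moving a particle from mode $k$ to mode $i\ne k$ has amplitude $\sqrt{n_k(n_i+1)}$. Hence, with $r=(1-\mathcal N/N)_+^{1/2}$,
$$
X_F=a(g)^*\,r+r\,a(g)+N^{-1/2}\,\Pi\sum_{i,k=1}^mF_{ik}a_i^*a_k . \tag{7}
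$$

Write $Y=O(M^p)$ if $Y$ changes the level by at most two and its restriction to level $n$ has norm at most $C(n+1)^p$. If two such operators each change the level by at most one, their exponents add under multiplication.

On level $n$, we have the following bounds:

- $a(g)$ and $a(g)^*$ have norm at most $|g|\sqrt{n+1}$, and $|g|\le4$;
- $\sum F_{ik}a_i^*a_k$ has norm at most $4n$;
- $0\le1-r\le\sqrt{n/N}$ and $0\le1-\Pi\le\sqrt{n/N}$.

The last term of (7) vanishes unless $n\le N$. It follows that
$$
X_F=O(M^{1/2}),\qquad \Phi_F=O(M^{1/2}),\qquad X_F-\Phi_F=N^{-1/2}O(M). \tag{8}
$$
None of these constants depends on $m$.

### Step 2. The Bogoliubov approximation

Return to $F=F_s$. Since $(F^2)_{00}=|g|^2$, the matrix $G=F^2-|g|^2$ satisfies $G_{00}=0$ and $\|G\|\le4$. Formula (6) becomes
$$
W=\frac N{2(N-1)}\int\bigl(X_F^2-|g|^2\Pi-N^{-1/2}X_G\bigr)\,d\mu .
$$
Let $K=(V_{ik})_{i,k=1}^m$. By (2), $\int g_ig_k\,d\mu=K_{ik}$. We compare $W$ with
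$$
W_0=\frac12\int\bigl(\Phi_F^2-|g|^2\bigr)\,d\mu=y\cdot Ky-\tfrac12\operatorname{tr}K .
$$
By (8),
$$
X_F^2-\Phi_F^2=X_F(X_F-\Phi_F)+(X_F-\Phi_F)\Phi_F=N^{-1/2}O(M^{3/2}).
$$
Moreover, $1-\Pi$ and $N^{-1/2}X_G$ are both $N^{-1/2}O(M^{1/2})$, and $0<\frac N{N-1}-1\le\frac2N$. Thus
$$
W=v(0)\,O(M),\qquad W-W_0=v(0)N^{-1/2}\,O(M^{3/2}).
$$
A block matrix with five nonzero diagonals has norm at most five times the supremum of its block norms. Therefore
$$
\|M^{-1/2}WM^{-1/2}\|\le Cv(0),\qquad
\|M^{-1/2}(W-W_0)M^{-1}\|\le Cv(0)N^{-1/2}. \tag{9}
$$

### Step 3. The two operators

On $L^2(\mathbb R^m)$, set
$$
A=T+W+\kappa,\qquad B=T+W_0+\kappa .
$$
Since $W$ has finite rank, $A$ is self-adjoint on $\operatorname{dom}T$ and has compact resolvent. By (6) and (9),
$$
\gamma M\le T+\gamma\le A\le C\theta\,(T+\gamma). \tag{10}
$$

The operator $B$ is a harmonic oscillator. With $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_m)$, the substitution $y=\Omega^{1/2}z$ turns it into
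$$
\tfrac12\Bigl(-\Delta_z+z\cdot\Omega^{1/2}(\Omega+2K)\Omega^{1/2}z\Bigr)-\tfrac12\operatorname{tr}(\Omega+K)+\kappa .
$$
The matrix in the potential is the square of $E^{(m)}$ on $\operatorname{span}(\varphi_1,\dots,\varphi_m)$. Let $e_i^{(m)}\ge\gamma$ be the eigenvalues of $E^{(m)}$ on that space. Then $B$ is essentially self-adjoint on $\mathcal S(\mathbb R^m)$, and its eigenvalues are
$$
\kappa+b_m+\sum_{i=1}^mn_ie_i^{(m)}\quad(n_i\in\mathbb N_0),
\qquad b_m=\frac12\sum_{i=1}^m\bigl(E^{(m)}_{ii}-\omega_i-V_{ii}\bigr). \tag{11}
$$
By (5), $-v(0)/2\le b_m\le0$. In particular, $B\ge\gamma$.

### Step 4. Applying the lemma

The commutation relations give $[\Phi_F,[\Phi_F,M]]=-2|g|^2$, so
$$
\tfrac12\bigl(M\Phi_F^2+\Phi_F^2M\bigr)=\Phi_FM\Phi_F-|g|^2\ge-|g|^2M .
$$
Since $\int|g|^2d\mu=\operatorname{tr}K\le v(0)$, this yields $\operatorname{Re}\langle M\phi,W_0\phi\rangle\ge-v(0)\langle\phi,M\phi\rangle$. As $T$ commutes with $M$,
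$$
\operatorname{Re}\langle M\phi,B\phi\rangle\ge\langle M\phi,(T+\gamma)\phi\rangle\ge\gamma\|M\phi\|^2 .
$$
Hence $\gamma\|M\phi\|\le\|B\phi\|$. Combining this with $A\ge\gamma M$ and (9), we get
$$
\|A^{-1/2}(A-B)\phi\|
\le\gamma^{-1/2}\|M^{-1/2}(W-W_0)\phi\|
\le\frac{Cv(0)}{\sqrt{\gamma N}}\|M\phi\|
\le\frac{C\theta}{\sqrt{\gamma N}}\|B\phi\|
$$
for all $\phi\in\mathcal S(\mathbb R^m)$. The lemma now gives, for every $j$,
$$
\bigl|\lambda_j(A)^{-1/2}-\lambda_j(B)^{-1/2}\bigr|\le\frac{C\theta}{\sqrt{\gamma N}} . \tag{12}
$$

### Step 5. Returning to $N$ particles

For $j<\dim\mathcal H_{N,m}$, let $\lambda_j^{(m)}(S)$ be the $j$-th eigenvalue of the compression of $S$ to $\mathcal H_{N,m}$. Put
$$
\alpha_j=\kappa+\lambda_j^{(m)}(H_N)-Ne_{\rm H},\qquad
\beta_j=\kappa+b_m+\lambda_j^{(m)}\bigl(d\Gamma(E^{(m)})\bigr).
$$
The list $(\alpha_j)$ is obtained from the spectrum of $A$ by deleting the eigenvalues on $\{\mathcal N>N\}$. The list $(\beta_j)$ is obtained from (11) by deleting the entries with $\sum n_i>N$.

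Every deleted number exceeds $\gamma N$. So the $j$-th entry of either list is unchanged, or else it exceeds $\gamma N$ both before and after the deletion. In both cases its inverse square root changes by at most $(\gamma N)^{-1/2}$. Thus (12) also holds for the pair $\alpha_j,\beta_j$.

Let $\tau_j=\gamma+\lambda_j^{(m)}(d\Gamma(D))$. By (10), and by (4) for $E^{(m)}$, both $\alpha_j$ and $\beta_j$ lie in $[\tau_j,C\theta\tau_j]$. For $0<t\le t'$ we have
$$
t'-t\le2t'\sqrt t\,\bigl(t^{-1/2}-t'^{-1/2}\bigr).
$$
Apply this to the smaller and the larger of $\alpha_j,\beta_j$, for which $t'\le C\theta t$. The result is
$$
|\alpha_j-\beta_j|\le\frac{C\theta^2}{\sqrt{\gamma N}}\,\min\{\alpha_j,\beta_j\}^{3/2}. \tag{13}
$$

## 5. The limit $m\to\infty$

Fix $N$ and $j$. Since $V$ is compact, $\eta_m=2\gamma^{-1}\|V-P_mVP_m\|$ tends to $0$. As quadratic forms,
$$
\pm\bigl((E^{(m)})^2-E^2\bigr)\le\eta_m\gamma D\le\eta_mE^2 .
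$$
Once $\eta_m\le1$, monotonicity of the square root gives
$$
(1-\eta_m)E\le E^{(m)}\le(1+\eta_m)E . \tag{14}
$$

In particular, $E^{(m)}_{ii}\to E_{ii}$ for each $i$. By (5), the $i$-th summand of $b_m$ has modulus at most $V_{ii}$. Dominated convergence therefore yields
$$
b_m\to b:=\frac12\sum_{i\ge1}(E_{ii}-\omega_i-V_{ii})=\frac12V_{00}-\frac12\operatorname{tr}(D+V-E).
$$
Note that $b\le0$ and $Ne_{\rm H}+b=\mathcal E_N$.

The union of the spaces $\mathcal H_{N,m}$ is the span of an eigenbasis of $d\Gamma(D)$. It is thus a form core for $d\Gamma(D)$. By (3) and (4), it is also a form core for $H_N$ and for $d\Gamma(E)$. Rayleigh–Ritz convergence and (14) give
$$
\alpha_j\to\kappa+E_j(N)-Ne_{\rm H},\qquad \beta_j\to\kappa+b+\nu_j .
$$
The difference of these two limits is $E_j(N)-\mathcal E_N-\nu_j$. The first limit is at most $\kappa+\xi_j$, because $E_0(N)\le Ne_{\rm H}$. The second is at most $\kappa+\nu_j$. Letting $m\to\infty$ in (13) proves (1). ∎
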